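\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\pr{\pi_R}
\def\pl{\pi_L}
\def\So{\Sigma_1}
\def\Soo{\Sigma_{1,1}}
\def\tC{\widetilde C}
\def\ta{\widetilde a}

\begin{document}

\title{Open umbrellas from one cusp: a short proof of the Felea--Greenleaf composition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Felea and Greenleaf showed that if $A$ and $B$ are Fourier integral operators associated with a flat two-sided cusp, then the singularities of $B^*A$ lie on the diagonal and an open umbrella, with the same order on both. We derive this from Plancherel's theorem and a change of frequency variables, without a weak normal form for the canonical relation and without stationary phase reductions. The argument uses only the cusp of the right projection, and it works in every dimension $n\ge2$.
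\end{abstract}

\section{Introduction}

When the projections of a canonical relation are singular, the normal operator of an associated Fourier integral operator (FIO) usually falls outside the transverse and clean composition calculi. For several geometries involving folds and blowdowns, its wave front relation is known to consist of the diagonal $\Delta$ and a second smooth canonical relation \cite{GU,N,F}. Cusps behave differently. In studying seismic imaging near cusp caustics, Felea and Greenleaf \cite{FG} introduced the \emph{flat two-sided cusps} and found that the second component, $\tC$, is then singular: it is an open umbrella in the sense of Givental \cite{Gi}. They also wrote the composition as an oscillatory integral with a degenerate phase and a standard symbol, and computed its orders and principal symbols on $\Delta$ and $\tC$.

The proof in \cite{FG} first constructs, by canonical transformations on both sides, a weak normal form modeled on the curve $(s,s^2,s^4)$. It then reduces the composed phase by three applications of stationary phase and a push forward under a model cusp. Weak normal forms, a method going back to \cite{GU}, were later used by Felea and Nolan \cite{FN} for relations with one fold and one cusp, and cusps and umbrellas are studied further in \cite{F2}. For $L^2$ and $L^p$ estimates in the presence of cusps see \cite{GS}, and for recent examples see \cite{AFKNQ}.

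The purpose of this note is to prove the theorem of \cite{FG} more simply. We write $A$ and $B$ with a phase $z\cdot\zeta-S(y,\zeta)$, about which nothing special is assumed. By Plancherel's theorem $B^*A$ has the phase
\[
S(x,\zeta)-S(y,\zeta)=(x-y)\cdot\Xi(x,y,\zeta).
\]
For a canonical graph, one would take $\Xi$ as the new frequency variable and obtain a pseudodifferential operator. This is Kuranishi's well known device \cite[Sec.~2.1]{H71}. At a cusp we can still use $n-1$ components of $\Xi$. The last component is a cubic in the remaining variable, because on $\{x=y\}$ the map $(y,\zeta)\mapsto(y,\Xi)$ \emph{is} the right projection. The umbrella and the symbols can be read off from this cubic.

Neither flatness nor the type of the left singularity enters, so we state the result for one-sided cusps. We have not been able to consult the full texts of \cite{FN,F2}, where cases of this extension may appear; the contribution claimed here is the proof. It relies only on textbook results from \cite{H}, which are stated where they are needed.

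Sec.~\ref{sec model} contains a model computation, the singularity theory, and the statement of the theorem. In Sec.~\ref{sec seismic} we check its hypotheses for the seismic problem. The generating function $S$ is constructed in Sec.~\ref{sec gen}, and the composition is carried out in Sec.~\ref{sec comp}.

\section{A model operator and its singularities}\label{sec model}

\subsection{Averages along a curve}

The model in \cite{FG} is $R_0f(z)=\int f(z-\gamma(s))\chi(s)\,ds$, with $\gamma(s)=(s,s^2,s^4)$ and $\chi\in C_0^\infty(\R)$ real. The kernel of $R_0^*R_0$ is
\[
\iint\delta\big(x-y-\gamma(s')+\gamma(s)\big)\chi(s)\chi(s')\,ds\,ds'.
\]
With $r=s'-s$ and $t=-s-s'$ one has $\gamma(s')-\gamma(s)=r\big(1,-t,-\frac12t(t^2+r^2)\big)$. Thus $r=x_1-y_1$, and the kernel is an integral in $(t,\theta_2,\theta_3)$ with phase
\[
(x_2-y_2)\theta_2+(x_3-y_3)\theta_3+r\Big[\big(\theta_2+\tfrac12r^2\theta_3\big)t+\tfrac12\theta_3t^3\Big].
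\]
Its $t$ derivative is $r$ times a quadratic in $t$. The first factor produces the diagonal and the second produces the umbrella. We will find the same structure in general.

\subsection{Cusps}

Let $f$ be a smooth map between manifolds of equal dimension, of corank one at a point. Let $J$ be its Jacobian determinant, and let $v$ be a vector field spanning $\ker df$ along $\So=\{J=0\}$. The point is a \emph{cusp} if
\begin{equation}\label{eqn cusp}
dJ\ne0,\qquad vJ=0,\qquad v^2J\ne0
\end{equation}
there. These conditions do not depend on the coordinates or on $v$. The nearby cusp points form the codimension two submanifold $\Soo=\{J=vJ=0\}$. If $f(s,t)=(s,h(s,t))$ with $t\in\R$, one can take $J=h_t$ and $v=\partial_t$.

We use two standard forms of the preparation theorem. Both concern smooth real germs at the origin of $\R^k_s\times\R_t$.

\medskip
\noindent(P1) If $h=h_t=h_{tt}=0\ne h_{ttt}$ at $0$, then after an $s$-dependent change of the variable $t$, fixing the origin, $h=h_0(s)+h_1(s)t+\frac12t^3$ \cite[Thm.~7.5.13]{H}.

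\medskip
\noindent(P2) If $q=q_t=0\ne q_{tt}$ at $0$, then every germ $g(s,t)$ can be written as $g_0(s,q)+t\,g_1(s,q)$ with $g_0,g_1$ smooth. (Divide $g$ by $q(s,t)-\lambda$, using \cite[Thm.~7.5.6]{H}, and set $\lambda=q$.)

\subsection{Open umbrellas}

\begin{definition}\label{def ou}
An \emph{open umbrella} in a symplectic manifold of dimension $2N$ is the image of a map $\psi$, defined near $0\in\R^N$, which annihilates the symplectic form and in suitable smooth coordinates is
\begin{equation}\label{eqn umbrella}
\psi(u,r,t)=(u,\,r,\,t^2,\,t^3,\,rt,\,0),\qquad u\in\R^{N-2},\quad r,t\in\R.
\end{equation}
\end{definition}

Such a $\psi$ is a homeomorphism onto its image, and a Lagrangian immersion off the codimension two set $\{r=t=0\}$. On that set $d\psi$ drops rank by one. It does so simply, since its maximal minors generate the ideal $(r,t)$, and its kernel $\R\partial_t$ is not tangent to the set. These are the properties which serve as the definition in \cite{FG}, so Def.~\ref{def ou} implies theirs.

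\begin{lemma}\label{lem ou}
Let $\psi(u,r,t)=(u,r,q,p,v)$ be a smooth germ at $0$ with
\[
q=t^2+rg,\qquad p=t^3+rh,\qquad v=rV,
\]
where $g,h$ are scalar functions of $(u,r,t)$, $V$ is vector valued, and $\partial_tV(0)\ne0$. Then a change of coordinates in the target puts $\psi$ in the form (\ref{eqn umbrella}).
\end{lemma}

\begin{proof}
By (P2), $g=g_0+tg_1$, $h=h_0+th_1$ and $V=V_0+tV_1$. The coefficients are functions of $(u,r,q)$, and so may be regarded as functions on the target. Since $V_1(0)=\partial_tV(0)\ne0$, there is a smooth invertible matrix $L(u,r,q)$ with $LV_1=(1,0,\dots,0)$. Put
\[
w=L(v-rV_0),\qquad \widetilde q=q-rg_0-w_1g_1,\qquad \widetilde p=p-rh_0-w_1h_1.
\]
At the origin the Jacobian matrix of $(u,r,v,q,p)\mapsto(u,r,w,\widetilde q,\widetilde p)$ is block triangular and invertible. Along $\psi$ we have $w=(rt,0)$, $\widetilde q=t^2$ and $\widetilde p=t^3$.
\end{proof}

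\subsection{The class of canonical relations}

Let $X$ and $Y$ have dimension $n\ge2$, and let $C\subset(T^*X\setminus0)\times(T^*Y\setminus0)$ be a homogeneous canonical relation with projections $\pl,\pr$. We write $(z,\zeta)$ for points of $T^*X$, and $(x,\xi)$ or $(y,\eta)$ for points of $T^*Y$. Primes omit the first component, as in $x=(x_1,x')$, and $\theta'=(\theta_2,\dots,\theta_n)$. Operators act on half-densities and have compactly supported kernels. Our hypothesis at a point $c^0\in C$ is
\begin{equation}\label{eqn hyp}
\pr\text{ has a cusp at }c^0,\quad\text{and}\quad \eta\cdot dy\text{ is not zero on }T_{c^0}C.
\end{equation}
From now on $\So$ and $\Soo$ refer to $\pr$ near $c^0$.

In \cite{FG}, $C$ is called a \emph{flat two-sided cusp} if both projections have at most cusp singularities, they have the same cusp set $\Soo$, and $\pl(\Soo)$, $\pr(\Soo)$ are coisotropic and nonradial. Nonradial means that the radial vector is not symplectically orthogonal to the submanifold, that is, the canonical one-form is not zero on its tangent space. Hence a flat two-sided cusp satisfies (\ref{eqn hyp}) at every cusp point. The following theorem therefore contains the composition theorem of \cite{FG}, which is proved there microlocally near a cusp point for $n=3$.

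\begin{theorem}\label{thm main}
Assume (\ref{eqn hyp}). There are a conic neighborhood $\Gamma$ of $c^0$ in $C$ and a conic open umbrella $\tC\subset(T^*Y\setminus0)\times(T^*Y\setminus0)$ such that the following hold for all $A\in I^m(X,Y;C)$ and $B\in I^{m'}(X,Y;C)$ with wave front relations in $\Gamma$.

\medskip
\noindent(i) $WF'(B^*A)\subset\Delta\cup\tC$. The umbrella meets $\Delta$ in codimension one, along the diagonal copy of $\pr(\So)$, and its singular set is the diagonal copy of $\pr(\Soo)$.

\medskip
\noindent(ii) After conjugation by a microlocally unitary FIO, and modulo $C^\infty$,
\begin{gather}
K_{B^*A}(x,y)=\int_{\R^n}e^{i\Phi}\,\ta(x,y,\tau,\theta')\,d\tau\,d\theta',\qquad \ta\in S^{m+m'}_{1,0},\label{eqn kernel}\\
\Phi=(x'-y')\cdot\theta'+(x_1-y_1)\big(P+Qt+\tfrac12\theta_nt^3\big),\qquad t=\tau/\theta_n.\label{eqn phase}
\end{gather}
Here $P,Q$ are functions of $(x,y,\theta')$, homogeneous of degree one, and $\ta$ is supported in a small cone around the base point $x=y=0$, $(\tau,\theta')=(0,\dots,0,1)$. It is elliptic at that point if $A$ and $B$ are elliptic at $c^0$. The critical set of $\Phi$ is a normal crossing $D_0\cup D_1$, with $D_0$ mapping into $\Delta$ and $D_1$ parametrizing $\tC$.

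\medskip
\noindent(iii) Microlocally away from $\Delta\cap\tC$, the operator $B^*A$ belongs to $I^{m+m'}(\Delta\setminus\tC)$ and to $I^{m+m'}(\tC\setminus\Delta)$. Up to Maslov factors, the principal symbol contributed by $D_j$ is $\ta\,\delta_j^{-1/2}$ times a nonvanishing half-density that is smooth on all of $D_j$. Here $\delta_j$ is comparable, on $\{\theta_n=1\}$, to the distance in $D_j$ to $D_0\cap D_1$.
\end{theorem}

\noindent{\bf Remark.} The phase (\ref{eqn phase}) corresponds to the one in \cite[Sec.~5]{FG}, where $P=P_2$ and $Q=\theta_2-P_1+\frac12(x_1-y_1)^2N$. There the auxiliary functions $P_1,P_2,N$ are displayed as depending only on $(x_1,y,\theta_3)$. We do not assert this restricted dependence, and none of the conclusions above requires it.

\section{Cusp caustics in single source seismic imaging}\label{sec seismic}

This section is not used in the proof of Theorem \ref{thm main}. Let $F$ be the linearized scattering operator for a point source and a smooth background sound speed $c_0$ in three dimensions. Label the points on the incident rays by $\lambda=(T,\text{takeoff direction})$, where $T$ is the travel time. Their positions $y(\lambda)$ and slownesses $k(\lambda)$ satisfy
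\[
|k|=c_0^{-1},\qquad \partial_Ty=c_0^2k,\qquad dT=k\cdot dy.
\]
A cusp caustic is a cusp of the map $\lambda\mapsto y(\lambda)$.

When grazing and direct rays are excluded, $F$ is an FIO of order one with the following canonical relation $C$ \cite{R,NS,N}. Its parameters are $\lambda$, the direction $\alpha\in\mathbb S^2$ of the scattered ray, and a frequency $\sigma\ne0$. The left component records the arrival at the surface of the ray with these data which leaves $y(\lambda)$ at time $T(\lambda)$. The right component is $(y(\lambda),\eta)$, where $\eta=\sigma(k-c_0^{-1}\alpha)\ne0$.

From $|k-\eta/\sigma|=|k|$ we get $|\eta|^2=2\sigma\,\eta\cdot k$. So $\eta\cdot k\ne0$, and $\sigma,\alpha$ are smooth functions of $(\lambda,\eta)$. In the coordinates $(\lambda,\eta)$ on $C$,
\[
\pr(\lambda,\eta)=(y(\lambda),\eta),\qquad (\eta\cdot dy)(\partial_T)=c_0^2\,\eta\cdot k\ne0.
\]
Thus (\ref{eqn hyp}) holds at every point over a cusp caustic. By Theorem \ref{thm main}, the part of $F$ near such a point has a normal operator of order two both on $\Delta\setminus\tC$ and on the artifact $\tC\setminus\Delta$.

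The other geometric properties found in \cite{FG} are also easy to see. If $dy(v)=0$, then $dT(v)=0$, so $(v,0,0)\in\ker d\pl$ in the coordinates $(\lambda,\alpha,\sigma)$. The two projections pull back the symplectic forms to the same form on $C$. They have equal coranks, and both Jacobians are nonvanishing multiples of $\det(\partial y/\partial\lambda)$. Hence (\ref{eqn cusp}) reduces, for either projection, to the same condition on $y(\lambda)$, and the cusp sets agree. The set $\pr(\Soo)$ is open in the restriction of $T^*Y$ to the cusp curve, so it is coisotropic. So is $\pl(\Soo)$, on which the symplectic form has the same rank. These sets are nonradial where $\eta$ is not conormal to the cusp curve, a restriction which (\ref{eqn hyp}) does not impose.

\section{A generating function for one-sided cusps}\label{sec gen}

We now begin the proof of Theorem \ref{thm main}. All constructions take place in small conic neighborhoods of the base points, and $\Gamma$ is chosen last, so that the amplitudes are supported well inside them.

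The range $W$ of $d\pr$ at $c^0$ is a hyperplane containing the radial vector. Let $f$ span its symplectic orthogonal. By (\ref{eqn hyp}), $f$ is not radial, so there is a function $y_1$, homogeneous of degree zero and vanishing at $\pr(c^0)$, with $dy_1(f)\ne0$. Its Hamilton vector is not in $W$, and in particular is independent of the radial vector. The homogeneous Darboux theorem \cite[Thm.~21.1.9]{H} says that such a function can be completed to homogeneous symplectic coordinates $(y,\eta)$ in which $\pr(c^0)=(0,e_n^*)$. We quantize this change of coordinates by a microlocally unitary FIO $U$, and replace $A,B$ by $AU,BU$. This conjugates $B^*A$ by $U$ and does not affect the assertions of the theorem. Since $\partial_{\eta_1}\notin W$,
\begin{equation}\label{eqn subm}
(y,\eta'):C\longrightarrow\R^{2n-1}\quad\text{is a submersion at }c^0.
\end{equation}

In particular $C\cap\{y=0\}$ is a manifold of dimension $n$. It is immersed by $\pl$: if $(0,w)\in T_{c^0}C$, then $w$ is symplectically orthogonal to $W$, hence a multiple of $f$, and $dy_1(w)=0$ forces $w=0$. Since $\zeta\cdot dz=\eta\cdot dy$ on $C$, the image is a conic Lagrangian in $T^*X\setminus0$. For any conic Lagrangian one can choose local coordinates $z$ on $X$ so that $\zeta$ is a coordinate system on the Lagrangian \cite[Thm.~21.2.16]{H}. With this choice, $(y,\zeta)$ are coordinates on $C$. The function $S(y,\zeta)=z\cdot\zeta$ on $C$ is homogeneous of degree one and satisfies $dS=z\cdot d\zeta+\eta\cdot dy$. Therefore
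\begin{equation}\label{eqn C}
C=\big\{(S_\zeta,\zeta;\,y,S_y)\big\},
\end{equation}
and $z\cdot\zeta-S(y,\zeta)$ is a nondegenerate phase function for $C$.

An FIO can be represented microlocally by any nondegenerate phase for its canonical relation \cite[Prop.~25.1.5]{H}. Thus, modulo $C^\infty$,
\begin{equation}\label{eqn A}
K_A(z,y)=(2\pi)^{-n/2}\int e^{i(z\cdot\zeta-S(y,\zeta))}a(y,\zeta)\,d\zeta,\qquad a\in S^m_{1,0},
\end{equation}
and likewise for $B$, with $b\in S^{m'}_{1,0}$. The amplitudes can be taken independent of $z$ because $(y,\zeta)$ are coordinates on the critical set: one matches principal symbols successively and sums asymptotically. Away from a small neighborhood of the base point in $X$, the right side of (\ref{eqn A}) is smooth and rapidly decreasing in $z$, with all its derivatives. Using it for all $z\in\R^n$ therefore changes $B^*A$ only by a smoothing operator.

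\section{Composition}\label{sec comp}

\subsection{The kernel}

By (\ref{eqn A}), the unitary Fourier transform of $Au$ is $\int e^{-iS(y,\zeta)}a(y,\zeta)u(y)\,dy$, and similarly for $B$. Plancherel's theorem gives
\begin{equation}\label{eqn planch}
K_{B^*A}(x,y)=\int e^{i(x-y)\cdot\Xi(x,y,\zeta)}\,\overline{b(x,\zeta)}\,a(y,\zeta)\,d\zeta,
\end{equation}
where $\Xi(x,y,\zeta)=\int_0^1S_y(y+s(x-y),\zeta)\,ds$. Note that $\Xi(y,y,\zeta)=S_y(y,\zeta)$.

By (\ref{eqn subm}), $\partial\Xi'/\partial\zeta$ has rank $n-1$ at the base point $(0,0,\zeta^0)$. By Euler's identity its kernel does not contain $\zeta^0$. So we may replace $\zeta$ by the homogeneous variables $(\tau,\theta')$, where $\theta'=\Xi'$ and $\tau$ is a suitable linear form in $\zeta$ vanishing at $\zeta^0$. Put $t=\tau/\theta_n$ and write $\Xi_1=H(x,y,t,\theta')$. The phase becomes
\[
\Phi=(x'-y')\cdot\theta'+(x_1-y_1)H.
\]
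On $\{x=y\}$ the variables $(y,t,\theta')$ are coordinates on $C$, and by (\ref{eqn C})
\begin{equation}\label{eqn pr}
\pr(y,t,\theta')=\big(y,\,H(y,y,t,\theta'),\,\theta'\big).
\end{equation}
At the base point $H=\eta_1=0$, and (\ref{eqn cusp}) gives $H_t=H_{tt}=0\ne H_{ttt}$. Apply (P1) to $H/\theta_n$, with parameters $(x,y,\theta'/\theta_n)$. Calling the new variable $t$ again, and resetting $\tau=t\theta_n$, we obtain
\[
H=P(x,y,\theta')+Q(x,y,\theta')\,t+\tfrac12\theta_nt^3,
\]
with $P=Q=0$ at the base point. Formula (\ref{eqn pr}) still holds, and the remaining condition $dJ\ne0$ of (\ref{eqn cusp}) reads
\begin{equation}\label{eqn dQ}
d\big(Q|_{x=y}\big)\ne0,\quad\text{that is,}\quad (Q_{\theta'},\,Q_x+Q_y)\ne0\ \text{ at the base point}.
\end{equation}

The substitution $(x,y,\zeta)\mapsto(x,y,\tau,\theta')$ is a homogeneous diffeomorphism, so it preserves the symbol classes. Hence (\ref{eqn planch}) becomes (\ref{eqn kernel}), with
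\[
\ta=\bar b\,a\,\big|\det\partial\zeta/\partial(\tau,\theta')\big|\in S_{1,0}^{m+m'},
\]
which is elliptic at the base point if $a$ and $b$ are.

\subsection{The diagonal and the umbrella}

We compute with the fiber variables $(t,\theta')$. Set $r=x_1-y_1$ and $\kappa=Q/\theta_n+\frac32t^2$. Then
\[
\Phi_{\theta'}=x'-y'+rH_{\theta'},\qquad \Phi_t=\theta_n\,r\kappa.
\]
The equations $\Phi_{\theta'}=0$ can be solved for $x'$. They define a manifold $M$ with coordinates $(y,t,\theta',r)$, on which $x=y$ when $r=0$. By (\ref{eqn dQ}), $dr$ and $d\kappa$ are independent on $M$. So the critical set of $\Phi$ is the union of two transverse hypersurfaces of $M$,
\[
D_0=\{r=0\},\qquad D_1=\{\kappa=0\}.
\]
For any phase function, degenerate or not, the wave front relation of the oscillatory integral lies in the image of the critical set under $\psi=(x,\Phi_x;\,y,-\Phi_y)$ \cite[Thm.~8.1.9]{H}. On $M$ this map satisfies
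\begin{equation}\label{eqn psi}
\eta=(H,\theta')-rH_y,\qquad (x'-y',\,\xi-\eta)=rV,\qquad V=(-H_{\theta'},\,H_x+H_y).
\end{equation}
Comparing with (\ref{eqn pr}), we may identify $D_0$ with $C$, and then $\psi|_{D_0}=(\pr,\pr)$ maps into $\Delta$. Under this identification $\So=D_0\cap D_1$ and $\Soo=\So\cap\{t=0\}$. Define $\tC=\psi(D_1)$. Then $WF'(B^*A)\subset\Delta\cup\tC$, and $\Delta\cap\tC=\psi(D_0\cap D_1)$ is the diagonal copy of $\pr(\So)$.

It remains to see that $\tC$ is an open umbrella. By homogeneity $\Phi=0$ on $D_1$, so $\psi^*(\xi\cdot dx-\eta\cdot dy)=d\Phi=0$ there, and $\psi|_{D_1}$ annihilates the symplectic form. On the target, put
\[
q=-\frac{2\,Q(y,y,\eta')}{3\,\eta_n},\qquad p=\frac{P(y,y,\eta')-\eta_1}{\eta_n},\qquad v=(x'-y',\,\xi-\eta).
\]
By (\ref{eqn dQ}) there are $2n-2$ functions $u$ of $(y,\eta')$, vanishing at the base point, such that $(u,q)$ are coordinates in $(y,\eta')$. Then $(u,r,q,p,v)$ are coordinates on $T^*Y\times T^*Y$, and we pull them back by $\psi$.

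On $D_0$ we have $\eta=(H,\theta')$, so $(u,q,t)$ are coordinates there and $\kappa=\frac32(t^2-q)$. On $D_0\cap D_1$ this gives
\[
q=t^2,\qquad p=\tfrac32qt-\tfrac12t^3=t^3.
\]
Consequently $(u,r,t)$ are coordinates on $D_1$, in which
\[
\psi(u,r,t)=\big(u,\ r,\ t^2+rg,\ t^3+rh,\ rV\big)
\]
for some smooth $g,h$. Along the axis $u=r=0$ we have $x=y$ and $q=t^2$, so $(x,y,\theta')$ is constant to first order at $t=0$. By (\ref{eqn psi}) and (\ref{eqn dQ}),
\[
\partial_tV(0)=(-Q_{\theta'},\,Q_x+Q_y)\ne0.
\]
Lemma \ref{lem ou} now shows that $\tC$ is an open umbrella, with singular set $\psi(\{r=t=0\})$, the diagonal copy of $\pr(\Soo)$. By homogeneity this description holds in a conic neighborhood. This proves (i) and (ii).

\subsection{Orders and symbols on $\Delta\cup\tC$}

Off $D_0\cap D_1$, the function $\Phi_\tau=r\kappa$ vanishes simply on the critical set in $M$, so $\Phi$ is nondegenerate there. A point of $\tC\setminus\Delta$ has exactly one critical preimage, which lies in $D_1\setminus D_0$. By (\ref{eqn pr}), a point of $\Delta\setminus\tC$ has at most three, all in $D_0\setminus D_1$, and their contributions add.

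Near each of these preimages the usual theory applies \cite[Prop.~25.1.5]{H}. With $n$ phase variables and $2n$ base variables, the order of the operator equals that of the amplitude, namely $m+m'$. Up to a constant and a Maslov factor, the principal symbol is $\ta\sqrt{\mu}$, where $\mu$ is the quotient of $|dx\,dy\,d\tau\,d\theta'|$ by the differentials of the critical equations. First divide by $|d\Phi_{\theta'}|$, which gives a smooth positive density $\nu$ on $M$. (Whether $t$ or $\tau$ is held fixed in $\Phi_{\theta'}$ does not affect $\mu$, since the difference is a multiple of $\Phi_\tau$.) Dividing next by $|d(r\kappa)|$ gives
\[
\mu=\frac1{|\kappa|}\,\frac{\nu}{|dr|}\quad\text{on }D_0\setminus D_1,\qquad\qquad
\mu=\frac1{|r|}\,\frac{\nu}{|d\kappa|}\quad\text{on }D_1\setminus D_0.
\]
The densities $\nu/|dr|$ and $\nu/|d\kappa|$ are smooth and positive on all of $D_0$ and $D_1$, respectively. Moreover $\kappa|_{D_0}$ and $r|_{D_1}$ are defining functions for $D_0\cap D_1$. This proves (iii), with $\delta_0=|\kappa|$ and $\delta_1=|r|$, and completes the proof of Theorem~\ref{thm main}.\qed

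\medskip
\noindent{\bf Remarks. 1.} If $A$ and $B$ are elliptic at $c^0$, then near the base point the order on $\tC\setminus\Delta$ is exactly $m+m'$, since $\psi|_{D_1}$ is injective and no cancellation can occur.

\smallskip
\noindent{\bf 2.} The last two subsections did not use the particular form of $\ta$. So (i) and (iii) hold, with $\ell$ in place of $m+m'$, for every kernel (\ref{eqn kernel}) with an amplitude in $S^\ell_{1,0}$ supported in the same cone. These are the generalized FIOs which \cite{FG} associates with $\Delta\cup\tC$.

\end{document}
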